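\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{claim}{}[lemma]
\newtheorem{rlt}{Theorem}
\renewcommand{\therlt}{\Alph{rlt}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}

\begin{document}
\title{On approximate coloring of graphs with a forbidden induced subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all graphs $H$ for which the chromatic number of $H$-free graphs can be approximated within a constant factor, and we find the exact approximation threshold for $P_5$-free graphs. Assuming $P\neq NP$, we prove the following.
\begin{enumerate}[label=($\alph*$)]
\item $H$-free graphs can be colored with $O(\chi)$ colors in polynomial time if and only if $H$ is an induced subgraph of $P_4$ or of $K_{1,s}+K_1$ for some $s$. In these cases First-Fit suffices.
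\item For every $\varepsilon>0$, no polynomial time algorithm colors all $n$-vertex $P_5$-free graphs, or even all $(2K_2,C_5)$-free graphs, with $(1-\varepsilon)\chi\ln n$ colors. This is tight.
\end{enumerate}
Unconditionally, the graphs $H$ in $(a)$ are exactly those for which the chromatic number of $H$-free graphs is bounded by a linear function of their fractional chromatic number. Statement $(a)$ is the approximation counterpart of the dichotomy of Kr\'al', Kratochv\'il, Tuza and Woeginger.
\end{abstract}

\noindent{\bf Keywords}: Vertex coloring; Approximation algorithms; Fractional chromatic number; $P_5$-free graphs.

\section{Introduction}

Our graphs are finite and have no loops or parallel edges. We write $K_t$, $P_t$ and $C_t$ for the complete graph, the path and the cycle on $t$ vertices, $K_{1,s}$ for the star with $s$ leaves, $G_1+G_2$ for a disjoint union, and $tG$ for $t$ disjoint copies of $G$. A graph \emph{contains} $H$ if it has an induced copy of $H$, and it is \emph{$H$-free} otherwise. A \emph{hole} is an induced cycle of length at least four. The chromatic number, the fractional chromatic number and the clique number are denoted by $\chi$, $\chi_f$ and $\omega$, so that $\omega\leq\chi_f\leq\chi$.

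An algorithm has \emph{ratio} $\rho(n)$ on a class of graphs if, for all sufficiently large $n$, it properly colors each $n$-vertex member $G$ with at most $\rho(n)\chi(G)$ colors. The \emph{First-Fit} algorithm takes the vertices in a given order and assigns to each the least color not yet used on its neighbors.

Bounds on $\chi$ in terms of $\omega$ are a main source of coloring algorithms for hereditary classes. A constructive linear bound gives a constant ratio, and a bound of the form $\max\{c,\omega\}$ often gives an exact algorithm \cite{JH}. The results closest to our subject are the following.

\begin{itemize}[leftmargin=0.4cm]\itemsep=0pt
\item On general graphs, no polynomial time algorithm has ratio $n^{1-\varepsilon}$ unless $P=NP$ \cite{Zuck}.

\item Kr\'al', Kratochv\'il, Tuza and Woeginger \cite{KKTW} proved that the chromatic number of $H$-free graphs is computable in polynomial time if $H$ is an induced subgraph of $P_4$ or of $P_3+K_1$, and is $NP$-hard to compute otherwise.

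\item For each fixed $k$, the $k$-colorability of $P_5$-free graphs can be decided in polynomial time \cite{HKLSS}. Rz\c{a}\.zewski \cite{Rz} recently showed that this problem is $W[1]$-hard with parameter $k$, already for $2K_2$-free graphs.

\item Wagon \cite{Wagon} proved that $2K_2$-free graphs satisfy $\chi\leq\binom{\omega+1}{2}$, and Nguyen \cite{Nguyen} proved that $P_5$-free graphs satisfy $\chi\leq\omega^{d}$ for an absolute constant $d$.

\item Char and Karthick \cite{CK} proved that $(P_5,K_5-e)$-free graphs satisfy $\chi\leq\max\{7,\omega\}$, and deduced that their chromatic number is computable in polynomial time; see also Malyshev and Lobanova \cite{ML}. Their paper surveys linear bounds for many other classes of $(P_5,H)$-free graphs.
\end{itemize}

The class of all $P_5$-free graphs has no linear bound. This does not rule out a constant ratio: $3K_1$-free graphs have no linear bound either, yet a maximum matching in the complement colors them optimally. So we consider the following problem.

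\begin{problem}\label{prob}
How well can $P_5$-free graphs be colored in polynomial time? For which graphs $H$ is a constant ratio possible on $H$-free graphs?
\end{problem}

We answer both questions. Let $\cA$ consist of the induced subgraphs of $P_4$ and of the graphs $K_{1,s}+K_1$, $s\geq 2$. The three theorems of this section are proved in Section~\ref{sec:proofs}.

\begin{theorem}\label{main}
Let $H$ be a graph.
\begin{enumerate}[label=(\alph*)]\itemsep=0pt
\item If $H\in\cA$, then there is a constant $c$ such that First-Fit, in any order, colors every $H$-free graph $G$ with at most $c\,\chi_f(G)$ colors.
\item If $H\notin\cA$, then $\chi/\chi_f$ is unbounded on $H$-free graphs. No polynomial time algorithm has constant ratio on this class unless $P=NP$, and none has ratio $\frac1{20}\ln n$ unless $NP\subseteq BPP$.
\end{enumerate}
\end{theorem}

For $\ell\geq4$, let $\cG_\ell$ be the class of graphs whose complements have no hole of length at most $\ell$. Thus $\cG_4$ is the class of $2K_2$-free graphs, and $\cG_5$ is the class of $(2K_2,C_5)$-free graphs.

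\begin{theorem}\label{threshold}
Let $\ell\geq4$ and $0<\varepsilon<1$. Unless $P=NP$, no polynomial time algorithm has ratio $(1-\varepsilon)\ln n$ on $\cG_\ell$.
\end{theorem}

This settles the first question of Problem~\ref{prob}, including the leading constant.

\begin{cor}\label{cor:P5}
Unless $P=NP$, the best ratio attainable in polynomial time is $(1+o(1))\ln n$ on each of the following classes: $2K_2$-free graphs, $P_5$-free graphs, $P_6$-free graphs, and $(P_5,H)$-free graphs for any $H$ whose complement has a hole (for example, $H=C_5$).
\end{cor}
\begin{proof}
Each class includes $\cG_\ell$ for some $\ell$, so Theorem~\ref{threshold} gives the lower bound. A maximum stable set of a $P_6$-free graph can be found in polynomial time \cite{LVV,GKPP}. Repeatedly removing one uses at most $(1+\ln n)\chi_f$ colors \cite{Lov75}.
\end{proof}

Members of $\cG_5$ have no hole of length five or more, so the lower bound also holds for odd-hole-free graphs.

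Our last theorem concerns ratios beyond $\log n$. Two leaves with a common neighbor are \emph{twin leaves}. A \emph{tripod} is a tree with at most three leaves.

\begin{theorem}\label{beyond}
Let $H$ be a graph.
\begin{enumerate}[label=(\alph*)]\itemsep=0pt
\item If $H$ has a cycle, then for some $\delta>0$ no polynomial time algorithm has ratio $n^\delta$ on $H$-free graphs, unless $P=NP$.
\item Suppose that $H$ contains a tree which has no twin leaves and is not a tripod, and let $0<\varepsilon<1$. Then no quasi-polynomial time algorithm has ratio $\exp((\ln n)^{1-\varepsilon})$ on $H$-free graphs, unless every problem in $NP$ can be solved in quasi-polynomial time.
\end{enumerate}
\end{theorem}

\begin{cor}\label{cor:tri}
Suppose that some problem in $NP$ has no randomized quasi-polynomial time algorithm, and let $H$ have no twin leaves. Then the best ratio attainable in quasi-polynomial time on $H$-free graphs is bounded if $H\in\cA$, and is $\Theta(\log n)$ if $H\notin\cA$ and every component of $H$ is a tripod. In all other cases, ratio $\exp((\ln n)^{1-\varepsilon})$ is unattainable for every $\varepsilon>0$.
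\end{cor}
\begin{proof}
If every component of $H$ is a tripod, then maximum stable sets of $H$-free graphs can be found in quasi-polynomial time \cite{Gart}, and we color as in Corollary~\ref{cor:P5}. The rest follows from Theorems~\ref{main} and~\ref{beyond}, whose reductions apply equally to quasi-polynomial time algorithms.
\end{proof}

Theorem~\ref{main} covers every $H$, but this finer classification is incomplete. For the remaining forests, which arise from unions of tripods by replicating leaves, we do not know whether a logarithmic ratio is always attainable.

\medskip
\noindent{\bf Methods and earlier ideas}. The main construction (Lemma~\ref{exact}) turns any instance of \textsc{Set Cover} into a $2K_2$-free graph whose chromatic number is an exact known multiple of the optimum. Its size is linear in the number of elements, and this yields the sharp constant. Working with clique covers of the complement goes back to \cite{KKTW}.

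The lifts in Sections~\ref{sec:codiamond} and~\ref{sec:girth} adapt the sparse incomparability method of Ne\v set\v ril and R\"odl \cite{NR}; see Kun \cite{Kun} for a deterministic form of that method. Hardness of \textsc{Set Cover} with pairwise intersections of size at most one was proved by Kumar, Arya and Ramesh \cite{KAR}. Hardness of coloring graphs of large girth is due to Emden-Weinert, Hougardy and Kreuter \cite{EHK}, and Theorem~\ref{beyond}(a) is included for completeness. Section~\ref{sec:trees} combines Alekseev's vertex splitting \cite{Alek} with lexicographic powers \cite{GJ}; Bonnet et al.~\cite{BTTW} study the analogous questions for stable sets. The constant ratio of First-Fit on $K_{1,s}$-free graphs is folklore.

Section~\ref{sec:prelim} collects notation and known results. Section~\ref{sec:classes} treats five special classes, and Section~\ref{sec:proofs} deduces the theorems from them.

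\section{Notation, terminology and preliminaries}\label{sec:prelim}

An \emph{anticomponent} of $G$ is the vertex-set of a component of its complement. A vertex is \emph{complete} to a set $X$ if it is adjacent to all of $X$. The set $X$ is \emph{homogeneous} if each vertex outside $X$ is complete to $X$ or has no neighbor in $X$.

A \emph{set system} $\cI=(U,\cS)$ consists of a nonempty finite set $U$ of \emph{elements} and an indexed family $\cS$ of subsets of $U$ whose union is $U$. A \emph{cover} is a subfamily with union $U$. We write $\tau(\cI)$ for the least size of a cover, and $\tau_f(\cI)$ for the optimum of the linear relaxation. A \emph{cycle of length} $j\geq2$ in $\cI$ consists of distinct elements $u_1,\ldots,u_j$ and distinct members $S_1,\ldots,S_j$ of $\cS$ with $u_i,u_{i+1}\in S_i$ for each $i$ modulo $j$.

Instances of bounded size can be solved exactly, so in every reduction we assume that the input is large. We need three observations.

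\begin{enumerate}[label=(O\arabic*)]
\item\label{forest} {\it Every $(2K_2,K_2+2K_1)$-free forest $H$ belongs to $\cA$.}

{\it Proof}. This is clear if $H$ has no edge. Otherwise exactly one component $T$ has an edge, $T$ has diameter at most three, and $H$ has at most one isolated vertex. If $T$ is a star, we are done. Otherwise $T$ has a path $abcd$, and any further vertex $x$ of $H$ is isolated or is a leaf at $b$ or $c$. By symmetry $x$ is nonadjacent to $b$, and then $\{a,b,d,x\}$ induces $K_2+2K_1$. Hence $H=P_4$. $\Diamond$

\item\label{linear} {\it Let $\cI$ have no cycle of length at most $\ell$, where $\ell\geq3$. Let $G(\cI)$ be the graph on its elements in which two elements are nonadjacent exactly when some set contains both. Then every stable set of $G(\cI)$ lies in a set of $\cI$, so $\chi(G(\cI))=\tau(\cI)$ and $\chi_f(G(\cI))=\tau_f(\cI)$. Moreover $G(\cI)$ is $(K_2+2K_1)$-free, and its complement has no hole of length at most $\ell$.}

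{\it Proof}. Two nonadjacent vertices $u,v$ lie in a unique set $S$, since there is no cycle of length two. Every common nonneighbor of $u$ and $v$ lies in $S$, since there is no cycle of length three. This proves the statement on stable sets and excludes $K_2+2K_1$. The edges of a hole in the complement lie in distinct sets, and so they give a cycle of $\cI$ of the same length. $\Diamond$

\item\label{gap} {\it For each odd $p$ there is a set system with $p$ sets, $\tau>p/2$ and $\tau_f<2$.}

{\it Proof}. The elements are the subsets of $\{1,\ldots,p\}$ of size $(p+1)/2$, and the $i$th set consists of those that include $i$. Any $(p-1)/2$ sets miss an element, while weight $2/(p+1)$ on each set is a fractional cover. $\Diamond$
\end{enumerate}

The following known results will be used.

\begin{rlt}[\cite{Feige,Mosh,DS}]\label{setcover}
For every $0<\varepsilon<1$, given a set system $(U,\cS)$ with $|\cS|\leq|U|^{\varepsilon}$ and an integer $t$, it is $NP$-hard to distinguish $\tau\leq t$ from $\tau>(1-\varepsilon)t\ln|U|$.
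\end{rlt}

This theorem is usually quoted without the bound on $|\cS|$. The bound comes from the reduction of \cite{Mosh}, which is the one used in \cite{DS}. That reduction has one set for each vertex--label pair on one side of a projection game, while the ground set of its partition systems may be taken to have size any large fixed power of the size of the game. Only our leading constants $1$ and $\frac1{20}$ depend on this refinement.

\begin{rlt}[\cite{CC}]\label{bounded}
For every $\rho$ there is $B$ such that it is $NP$-hard to find a cover of size at most $\rho\tau$ in set systems where each set has at most $B$ elements and each element lies in at most $B$ sets.
\end{rlt}

This is stated in \cite{CC} for dominating sets in graphs of bounded degree; the sets are the closed neighborhoods.

\begin{rlt}\label{colhard}
(a) {\rm\cite{Zuck}} For every $\varepsilon>0$, it is $NP$-hard to approximate the chromatic number of $n$-vertex graphs within $n^{1-\varepsilon}$.
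(b) {\rm\cite{FHKS}} For some $\gamma>0$, it is $NP$-hard to distinguish $5$-regular graphs that are $3$-colorable from those in which every assignment of three colors makes at least a $\gamma$-fraction of the edges monochromatic.
\end{rlt}

\begin{rlt}[\cite{LU}]\label{LU}
Let $k\geq3$ be odd and let $p$ be prime. There is an explicit $p$-regular bipartite graph $D(k,p)$ of girth at least $k+5$ whose two sides are copies of $\mathbb F_p^k$, and in which every vertex has exactly one neighbor with each prescribed first coordinate.
\end{rlt}

\begin{rlt}[\cite{LPS}]\label{LPS}
Let $p<q$ be primes congruent to $1$ modulo $4$, with $p$ a square modulo $q$. There is an explicit $(p+1)$-regular graph on $q(q^2-1)/2$ vertices, of girth at least $2\log_pq$, in which every eigenvalue except the largest has absolute value at most $2\sqrt p$.
\end{rlt}

Here \emph{explicit} means constructible in time polynomial in the number of vertices.

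\section{Approximate coloring of five special classes}\label{sec:classes}

\subsection{$(K_{1,s}+K_1)$-free graphs}

\begin{lemma}\label{firstfit}
Let $s\geq2$ and let $G$ be $(K_{1,s}+K_1)$-free. Then First-Fit, in any order, uses at most $(2s-2)\chi_f(G)$ colors on $G$.
\end{lemma}
\begin{proof}
Let $A$ be an anticomponent of $G$.

\begin{claim}\label{starfree}
$G[A]$ is $K_{1,2s-1}$-free.
\end{claim}
\noindent{\it Proof of \ref{starfree}}. Suppose that $I\subseteq A$ is a stable set of size $2s-1$, and that the set $C$ of vertices of $A$ complete to $I$ is nonempty. The complement of $G[A]$ is connected, so there are nonadjacent $c\in C$ and $d\in A\setminus C$. Then $d\notin I$, and $d$ has a nonneighbor $x\in I$. If $d$ has $s$ neighbors in $I$, these induce $K_{1,s}+K_1$ together with $d$ and $x$. Otherwise $d$ has $s$ nonneighbors in $I$, and these induce $K_{1,s}+K_1$ together with $c$ and $d$. $\Diamond$

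\medskip
No color appears on two anticomponents. Suppose that $r$ colors appear on $A$, and let $v\in A$ have the largest of them. Then $v$ has a neighbor of each of the other $r-1$ colors, and these neighbors lie in $A$. By \ref{starfree}, a stable set includes at most $2s-2$ of the $r$ vertices just named. So $r\leq(2s-2)\chi_f(G[A])$. Finally, $\chi_f(G)$ is the sum of $\chi_f(G[A])$ over all anticomponents $A$.
\end{proof}

\subsection{$2K_2$-free graphs}

Fix $\ell\geq4$ and put $k=2\ell-3$. Let $\cI=(U,\cS)$ be a set system, and let $p\geq|\cS|$ be a prime. Call the vertices on the two sides of $D(k,p)$ \emph{points} and \emph{lines}, and read adjacency as incidence.

Identify the members of $\cS$ with distinct elements of $\mathbb F_p$. A line has \emph{type} $S\in\cS$ if its first coordinate is $S$; we discard the lines that have no type. By Theorem~\ref{LU}:
\begin{itemize}\itemsep=0pt
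\item there are $p^k$ points, and $p^{k-1}$ lines of each type;
\item each line has $p$ points, and each point is on exactly one line of each type;
\item the incidence graph has no cycle of length at most $2\ell$.
\end{itemize}

Define a graph $G$ whose vertices are the pairs $(w,e)$, where $w$ is a point and $e\in U$. Distinct vertices $(w,e)$ and $(w',e')$ are \emph{nonadjacent} if $w=w'$, or if $w$ and $w'$ lie on a line whose type includes both $e$ and $e'$. All other pairs are adjacent. For a point $w$ and a line $L$ of type $S$, put
\[
F_w=\{(w,e): e\in U\},\qquad F_L=\{(w',e): w'\text{ is on }L,\ e\in S\}.
\]
These are stable sets of $G$.

\begin{lemma}\label{exact}
The graph $G$ has $p^k|U|$ vertices, belongs to $\cG_\ell$, and satisfies
\[
\chi(G)=p^{k-1}\tau(\cI)\qquad\text{and}\qquad \chi_f(G)\leq p^{k-1}\tau_f(\cI).
\]
From a $c$-coloring of $G$ one can compute in polynomial time a cover of $\cI$ of size at most $c/p^{k-1}$.
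\end{lemma}
\begin{proof}
We first establish two claims.

\begin{claim}\label{noholes}
$G\in\cG_\ell$.
\end{claim}
\noindent{\it Proof of \ref{noholes}}. Suppose that $(w_1,e_1),\ldots,(w_j,e_j)$ form, in this order, a hole $C$ of the complement of $G$, with $j\leq\ell$. Whenever $w_i\neq w_{i+1}$ (indices modulo $j$), there is a line $L_i$ through both points whose type includes $e_i$ and $e_{i+1}$. The points $w_i$ and the paths $w_iL_iw_{i+1}$ form a connected subgraph $T$ of the incidence graph with at most $2\ell$ edges. Hence $T$ is a tree.

Let $T_i$ be the subtree consisting of $w_i$ and those of its neighbors in $T$ whose type includes $e_i$. Then $T_i$ meets $T_{i+1}$ for each $i$. Conversely, if $T_i$ meets $T_h$ with $h\neq i$, then $(w_i,e_i)$ and $(w_h,e_h)$ are nonadjacent in $G$, and so they are consecutive on $C$. Thus $C$ is the intersection graph of a family of subtrees of a tree. This is impossible, because such graphs have no holes \cite{Gavril}. $\Diamond$

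\begin{claim}\label{stable}
Every stable set of $G$ lies in some $F_w$ or in some $F_L$.
\end{claim}
\noindent{\it Proof of \ref{stable}}. Let $I$ be stable, and let $W$ be the set of points that occur in $I$. We may assume that $|W|\geq2$. Any two points of $W$ are on a common line, and this line is unique because the incidence graph has no $4$-cycle. As it has no $6$-cycle either, one line $L$ passes through all of $W$. Each $(w,e)\in I$ is nonadjacent to some $(w',e')\in I$ with $w'\neq w$, so the type of $L$ includes $e$. Hence $I\subseteq F_L$. $\Diamond$

\medskip
Given a fractional cover $(y_S)$ of $\cI$, give weight $y_S$ to $F_L$ for each line $L$ of type $S$. The vertex $(w,e)$ receives total weight $\sum_{S\ni e}y_S\geq1$. So $\chi_f(G)\leq p^{k-1}\tau_f(\cI)$. With integral weights the same argument gives $\chi(G)\leq p^{k-1}\tau(\cI)$.

Now take a $c$-coloring of $G$. By \ref{stable}, we can select for each color class a set $F_w$ or $F_L$ that includes it. A selected $F_w$ pays $1$ to the point $w$, and a selected $F_L$ pays $1/p$ to each point of $L$. The total payment is at most $c$, so some point $w$ receives at most $c/p^k$.

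If $F_w$ is selected, then $c/p^{k-1}\geq p\geq|\cS|$, and we return $\cS$. Otherwise every vertex $(w,e)$ lies in a selected $F_L$ with $L$ through $w$. There are at most $c/p^{k-1}$ such lines, and their types cover $U$. This proves the last assertion, and with it the inequality $\chi(G)\geq p^{k-1}\tau(\cI)$.
\end{proof}

\begin{cor}\label{polygap}
For every odd prime $p$ there is a $2K_2$-free graph with $\chi_f<2p^4$ and $\chi>p^5/2$.
\end{cor}
\begin{proof}
Apply Lemma~\ref{exact} with $\ell=4$ to the set system of \ref{gap}.
\end{proof}

\subsection{$(K_2+2K_1)$-free graphs}\label{sec:codiamond}

By \ref{linear}, it is enough to remove the short cycles of a set system while keeping control of its covers. An \emph{$(N,\theta)$-lift} of $\cI=(U,\cS)$ is a set system $\cI'$ whose sets are indexed by $\cS\times\{1,\ldots,N\}$ and whose elements each have a \emph{type} in $U$, such that the following hold.
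\begin{enumerate}[label=(L\arabic*)]\itemsep=0pt
\item\label{L1} An element of type $e$ lies in exactly one set $(S,a)$ for each $S\ni e$, and in no other set.
\item\label{L2} Let $e\in U$, and let $A_S\subseteq\{1,\ldots,N\}$ for each $S\ni e$. If $\prod_{S\ni e}(1-|A_S|/N)\geq\theta$, then some element of type $e$ lies in no set $(S,a)$ with $a\in A_S$.
\end{enumerate}

\begin{lemma}\label{round}
If $\cI'$ is an $(N,\theta)$-lift of $\cI$, then $\tau(\cI')\leq N\tau(\cI)$ and $\tau_f(\cI')\leq N\tau_f(\cI)$. From a cover of $\cI'$ of size $c$ one can compute in polynomial time a cover of $\cI$ of size at most $c/N+\theta|U|$.
\end{lemma}
\begin{proof}
For the inequalities, give each $(S,a)$ the weight of $S$ and use \ref{L1}.

Given a cover of $\cI'$ of size $c$, let $x_S$ be the proportion of the sets $(S,a)$ that it uses. Put
\[
\Phi(x)=\sum_{S\in\cS}x_S+\sum_{e\in U}\prod_{S\ni e}(1-x_S).
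\]
By \ref{L2}, $\Phi(x)\leq c/N+\theta|U|$. Since $\Phi$ is affine in each variable, we can move the variables to $0$ or $1$, one at a time, without increasing it. Take the sets with $x_S=1$, and add one set for each element still uncovered. The resulting cover has size at most the final value of $\Phi$.
\end{proof}

\begin{lemma}\label{randomlift}
Fix $\ell\geq3$. Given $\cI=(U,\cS)$ and an integer $b\geq\max\{|U|,|\cS|\}$, a randomized algorithm computes, in time polynomial in $b$, an integer $N$ and a set system with $O(b^{4\ell+3})$ elements and no cycle of length at most $\ell$. With probability at least $3/4$, this set system is an $(N,1/b)$-lift of $\cI$.
\end{lemma}
\begin{proof}
Let $N$ be the least power of two with $N\geq8\ell(16b^4)^\ell$, and put $M=16b^2N$. For each $e\in U$, create $M$ elements of type $e$. Independently for each $S\ni e$, each of them chooses a uniformly random index $a$ and joins the set $(S,a)$. There are at most $bM=O(b^{4\ell+3})$ elements.

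Fix $e$ and sets $A_S$ that satisfy the hypothesis of \ref{L2} with $\theta=1/b$. The number of elements that witness its conclusion is binomial with mean at least $M/b=16bN$. By the Chernoff bound, it is less than $8bN$ with probability at most $\exp(-2bN)$. There are at most $b\,2^{bN}$ choices of $e$ and the sets $A_S$. So with probability at least $7/8$, every choice has at least $8bN$ witnesses.

A cycle of length $j$ is specified by distinct elements $u_1,\ldots,u_j$ and sets $S_1,\ldots,S_j\in\cS$ such that $u_i$ and $u_{i+1}$ chose the same index for $S_i$, for every $i$. Here $S_{i-1}\neq S_i$, because $u_i$ lies in only one set of the form $(S_i,a)$. So these $j$ equalities involve $2j$ distinct independent choices, and they all hold with probability $N^{-j}$. The expected number of cycles of length at most $\ell$ is therefore at most
\[
\sum_{j=2}^{\ell}(bM)^jb^jN^{-j}\leq\ell(16b^4)^\ell\leq N/8.
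\]
With probability at least $7/8$ there are at most $N$ such cycles.

Delete one element from each of them. If both events above occur, then at most $N$ elements are deleted, and \ref{L2} still holds.
\end{proof}

For set systems of bounded degree we can avoid randomness.

\begin{lemma}\label{detlift}
Fix $\ell\geq3$. Unless $P=NP$, no polynomial time algorithm has constant ratio on the $(K_2+2K_1)$-free graphs whose complements have no hole of length at most $\ell$.
\end{lemma}
\begin{proof}
Suppose that some algorithm has constant ratio $\rho$. Choose $B$ by Theorem~\ref{bounded} for the factor $\rho+1$, and let $\cI=(U,\cS)$ be a set system as in that theorem. After deleting repeated elements, we may assume that no two elements lie in exactly the same sets.

The intersection graph of $\cS$ has maximum degree at most $B^2$. So we can greedily find a labeling $\lambda:\cS\to\{1,\ldots,R\}$, with $R$ depending only on $B$ and $\ell$, in which distinct sets at distance at most $\ell+2$ have distinct labels.

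Let $\cI_0$ have the nonempty subsets of $\{1,\ldots,R\}$ as its elements, and let its $r$th set consist of those that include $r$. By Lemma~\ref{randomlift} with $b=\max\{2^R,B\}$, it has an $(N,1/b)$-lift $\cI_0'$ with no cycle of length at most $\ell$. This is a fixed finite object, independent of $\cI$.

We define $\cI'$ as follows. For $e\in U$, put $X(e)=\{\lambda(S):S\ni e\}$. The elements of type $e$ are the pairs $(e,u)$, where $u$ is an element of $\cI_0'$ of type $X(e)$. Such a pair lies in $(S,a)$ when $e\in S$ and $u$ lies in $(\lambda(S),a)$. The sets that include $e$ have distinct labels, so \ref{L1} and \ref{L2} pass from $\cI_0'$ to $\cI'$. Thus $\cI'$ is an $(N,1/b)$-lift of $\cI$.

\begin{claim}\label{pullback}
$\cI'$ has no cycle of length at most $\ell$.
\end{claim}
\noindent{\it Proof of \ref{pullback}}. Suppose that elements $(e_i,u_i)$ and sets $(S_i,a_i)$ form such a cycle. The members of $\cS$ that include some $e_i$ are pairwise at distance at most $\ell+2$, so $\lambda$ is injective on them. Hence the pairs $(\lambda(S_i),a_i)$ are distinct. If $u_i=u_h$, then $X(e_i)=X(e_h)$, so $e_i$ and $e_h$ lie in the same sets; this gives $e_i=e_h$ and $i=h$. Therefore the elements $u_i$ and the sets $(\lambda(S_i),a_i)$ form a cycle of length at most $\ell$ in $\cI_0'$, a contradiction. $\Diamond$

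\medskip
By \ref{linear}, the supposed algorithm applies to $G(\cI')$ and yields a cover of $\cI'$ of size at most $\rho\tau(\cI')$. Lemma~\ref{round} turns this into a cover of $\cI$ of size at most $\rho\tau(\cI)+|U|/B\leq(\rho+1)\tau(\cI)$. By the choice of $B$, it follows that $P=NP$.
\end{proof}

\subsection{Graphs with no short cycle}\label{sec:girth}

\begin{lemma}\label{girth}
Fix $g\geq3$. Given a graph $G$, one can construct in polynomial time a graph $G'$ of girth greater than $g$ and a homomorphism from $G'$ to $G$. Moreover, from a $c$-coloring of $G'$ one can compute in polynomial time a $c$-coloring of $G$. In particular, $\chi(G')=\chi(G)$ and $\chi_f(G')\leq\chi_f(G)$.
\end{lemma}
\begin{proof}
Let $n=|V(G)|$. Let $p$ be the least prime congruent to $1$ modulo $16n^4$, and let $q$ be the least prime congruent to $1$ modulo $4p^g$. By Linnik's theorem \cite{Linnik}, the least prime congruent to $1$ modulo $m$ is bounded by a polynomial in $m$, so $p$ and $q$ are bounded by polynomials in $n$. By quadratic reciprocity, $p$ is a square modulo $q$.

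Let $X$ be the graph of Theorem~\ref{LPS}, and let $N=|V(X)|$. Its girth exceeds $g$. By the expander mixing lemma, $X$ has an edge between any two sets of more than $2N/\sqrt p$ vertices each, and hence between any two sets of at least $N/(2n^2)$ vertices each.

Partition $V(X)$ into sets $V_v$, $v\in V(G)$, each of size at least $N/(2n)$. Obtain $G'$ from $X$ by keeping only the edges between $V_u$ and $V_v$ with $uv\in E(G)$. Mapping $V_v$ to $v$ is a homomorphism.

Consider a $c$-coloring of $G'$. We may assume that $c<n$. Give $v$ a most frequent color on $V_v$; this color occurs there at least $N/(2n^2)$ times. If adjacent vertices $u$ and $v$ received the same color, then $G'$ would have a monochromatic edge between $V_u$ and $V_v$. So we have a $c$-coloring of $G$.
\end{proof}

\subsection{$T$-free graphs for a tree $T$ with no twin leaves}\label{sec:trees}

\begin{lemma}\label{tree}
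Let $T$ be a tree which has no twin leaves and is not a tripod.
\begin{enumerate}[label=(\roman*)]\itemsep=0pt
\item The class of $T$-free graphs is closed under substituting a graph for a vertex.
\item For some $\eta>0$, it is $NP$-hard to distinguish $T$-free graphs $G$ with $\chi(G)\leq3$ from those with $|V(G)|\geq3(1+\eta)\alpha(G)$, where $\alpha(G)$ is the largest size of a stable set.
\end{enumerate}
\end{lemma}
\begin{proof}
$(i)$: Suppose that $X\neq V(T)$ is a homogeneous set of $T$ with $|X|\geq2$. Some vertex $y\notin X$ is complete to $X$. As $T$ has no cycle, $X$ is stable and has no neighbor other than $y$. So $T$ has twin leaves, a contradiction. Hence an induced copy of $T$ either lies inside the substituted graph or meets it in at most one vertex. This proves $(i)$.

\smallskip
$(ii)$: Fix a tree with maximum degree three and seven leaves, in which the vertices of degree other than two are pairwise at distance at least $|V(T)|$. Let $r$ be its number of edges. Subdivide each edge once to obtain a tree $R$, and call the $r+1$ old vertices \emph{black} and the $r$ new vertices \emph{white}. Deleting any black vertex from $R$ leaves a graph with a perfect matching. So every stable set of $R$, other than the set of all black vertices, has at most $r$ vertices.

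Let $J$ be a $5$-regular graph on $n$ vertices. We construct three graphs.
\begin{itemize}\itemsep=0pt
\item $J_1$ is the Cartesian product of $J$ and $K_3$. It is $7$-regular, and $\alpha(J_1)$ is the largest order of a $3$-colorable induced subgraph of $J$.
\item $J_2$ is obtained by replacing each vertex of $J_1$ by a copy of $R$, and each edge by an edge between leaves of the corresponding copies, using every leaf once.
\item $G$ is obtained from $J_2$ by substituting $K_2$ for every white vertex. It has $3n(3r+1)$ vertices.
\end{itemize}
The graph $J_2$ has maximum degree three, and its vertices of degree three are pairwise at distance more than $|V(T)|$. Since $T$ is not a tripod, $J_2$ is $T$-free. By $(i)$, so is $G$.

If $J$ is $3$-colorable, then so is $J_1$. Give the black vertices of each copy of $R$ the color of the vertex that it replaces, and give the other two colors to each substituted $K_2$. This is a $3$-coloring of $G$.

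In the other case of Theorem~\ref{colhard}(b), at least $\gamma n/2$ vertices must be deleted to make $J$ $3$-colorable, so $\alpha(J_1)\leq n-\gamma n/2$. For any stable set of $J_2$, the copies of $R$ in which it has more than $r$ vertices correspond to a stable set of $J_1$. Therefore
\[
\alpha(G)=\alpha(J_2)\leq3nr+\alpha(J_1)\leq n(3r+1-\gamma/2),
\]
and $\eta=\gamma/(6r+2)$ has the required property.
\end{proof}

\section{Proofs of Theorems~\ref{main}, \ref{threshold} and~\ref{beyond}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{threshold}]
Put $k=2\ell-3$ and $\varepsilon'=\varepsilon/(k+2)$. Let $\cI=(U,\cS)$ be an instance of Theorem~\ref{setcover} for $\varepsilon'$, and choose a prime $p$ with $|\cS|\leq p\leq2|\cS|$. The graph $G\in\cG_\ell$ of Lemma~\ref{exact} can be built in polynomial time, and it has
\[
n=p^k|U|\leq2^k|U|^{1+k\varepsilon'}\leq|U|^{1+(k+1)\varepsilon'}
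\]
vertices. By that lemma, a coloring of $G$ with at most $(1-\varepsilon)\chi(G)\ln n$ colors yields a cover of size at most
\[
(1-\varepsilon)\bigl(1+(k+1)\varepsilon'\bigr)\tau(\cI)\ln|U|\leq(1-\varepsilon')\tau(\cI)\ln|U|.
\]
This distinguishes the two cases of Theorem~\ref{setcover}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{beyond}]
$(a)$: Apply Lemma~\ref{girth} with $g=|V(H)|$. It turns an $n$-vertex graph $G$ into an $H$-free graph $G'$ with at most $n^C$ vertices, where $C$ depends only on $H$. Put $\delta=1/(2C)$. Coloring $G'$ within a factor $|V(G')|^\delta$ then colors $G$ within a factor $n^{1/2}$, and Theorem~\ref{colhard}(a) applies.

$(b)$: Let $T$ be the tree in question, and let $G$ be an $m$-vertex instance of Lemma~\ref{tree}$(ii)$. Put $G_1=G$, and obtain $G_{i+1}$ by substituting $G_i$ for every vertex of $G$. Then $G_k$ is $T$-free, and hence $H$-free. It has $n=m^k$ vertices, $\alpha(G_k)=\alpha(G)^k$ and $\chi(G_k)\leq\chi(G)^k$. In the two cases we therefore have $\chi(G_k)\leq3^k$ and $\chi(G_k)\geq3^k(1+\eta)^k$, respectively.

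Take $k=\lceil(\ln m)^{1/\varepsilon}\rceil$. Then $n$ is quasi-polynomial in $m$, and $\ln n\leq k^{1+\varepsilon}$. For large $m$,
\[
\exp\bigl((\ln n)^{1-\varepsilon}\bigr)\leq\exp\bigl(k^{1-\varepsilon^2}\bigr)<(1+\eta)^k.
\]
So an algorithm as in the statement would distinguish the two cases in quasi-polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
$(a)$: On a $P_4$-free graph, First-Fit uses exactly $\omega$ colors in every order \cite{Chv}. The remaining cases follow from Lemma~\ref{firstfit}.

$(b)$: Let $H\notin\cA$. By \ref{forest}, $H$ contains a cycle, $2K_2$ or $K_2+2K_1$.

Suppose that $H$ has a cycle. Both hardness assertions follow from Theorem~\ref{beyond}(a). There are Kneser graphs with $\chi_f<3$ and arbitrarily large chromatic number \cite{Lov78}, and Lemma~\ref{girth} turns them into $H$-free graphs with the same two properties.

If $H$ contains $2K_2$, then all three assertions follow from Theorem~\ref{threshold} and Corollary~\ref{polygap}.

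Finally, suppose that $H$ contains $K_2+2K_1$. Lemma~\ref{detlift} excludes a constant ratio. For the other assertions, let $\cI=(U,\cS)$ be a set system, put $b=\max\{|U|,|\cS|\}$, and obtain $N$ and $\cI'$ from Lemma~\ref{randomlift} with $\ell=3$. By \ref{linear}, the graph $G=G(\cI')$ is $H$-free. If $\cI'$ is an $(N,1/b)$-lift, then Lemma~\ref{round} gives
\[
N(\tau(\cI)-1)\leq\chi(G)\leq N\tau(\cI)\qquad\text{and}\qquad\chi_f(G)\leq N\tau_f(\cI).
\]
Taking $\cI$ from \ref{gap} shows that $\chi/\chi_f$ is unbounded.

Now take $\cI$ from Theorem~\ref{setcover} with $\varepsilon=1/10$. Then $b=|U|$, and $G$ has $n\leq b^{16}$ vertices when $b$ is large. With probability at least $3/4$, an algorithm of ratio $\frac1{20}\ln n$, followed by Lemma~\ref{round}, produces a cover of size at most
\[
\tfrac45\tau(\cI)\ln b+1\leq\tfrac9{10}\tau(\cI)\ln|U|.
\]
If that algorithm runs in polynomial time, then $NP\subseteq BPP$.
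\end{proof}

\end{document}
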